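\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ol}{\overline}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\dfn}[1]{\textbf{\emph{#1}}}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\Marks}{Marks}
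\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}

\title[Gorenstein compactifications in genus two]{On Gorenstein compactifications of $\M_{2,n}$\\ and colliding markings in every positive genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the modular compactifications of $\M_{2,n}$ by Gorenstein curves with smooth, possibly colliding markings, for every $n$ and over $\Z[1/2]$. They are indexed by explicit finite data: a downward closed set of weighted pairs of partitions, and a simplicial complex. We also prove that in every positive genus, with no hypothesis on singularities, a modular compactification with smooth markings is equivalent to one with distinct markings together with a compatible simplicial complex. These results extend the classification theorems of Blankers--Bozlee and Bozlee--Kuo--Neff, and determine exactly which compactifications have simplicially stable variants.
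\end{abstract}

\maketitle

\section{Introduction}

Blankers and Bozlee \cite{BB} classify two kinds of modular compactification of $\M_{g,n}$ with smooth markings: the nodal ones in every genus, and the Gorenstein ones in genus one. In both cases a simplicial complex on $[n]=\{1,\dots,n\}$ records the sets of markings that may coincide. They ask whether every compactification with distinct markings has variants of this kind, and they propose genus two as the next case to examine. This paper establishes the following principle.

\bigskip

\noindent\textit{A modular compactification with smooth markings amounts to a compactification without collisions and a compatible simplicial complex. For Gorenstein curves of genus two, both choices are combinatorial and can be listed.}

\bigskip

The first sentence is Theorem \ref{thm:collisions}. It holds for all $g\ge1$ and arbitrary singularities. The second is Theorems \ref{thm:construction} and \ref{thm:classification}, which construct stacks $\Mbar_{2,\K}(Q)$ and show that there are no others. For example, $\M_{2,2}$ has exactly $60$ Gorenstein modular compactifications with smooth markings, of which $37$ have no collisions.

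The genus two argument takes place on a tree. Over a valued field, a smooth curve of genus two is a double cover of $\PP^1$. Its log canonically polarized Gorenstein models correspond to the points, and to certain segments, of the tree of coordinates on this $\PP^1$. A compactification selects one model, so it tells us on which side of each edge the two endpoints of that model lie. We attach a discrete invariant, the level, to each edge. Zariski's connectedness theorem then shows that the side depends on the level alone.

\subsection{Relation to other work}

Smyth \cite{Smy13} introduced modular compactifications and classified the stable ones. In genus one, Bozlee, Kuo and Neff \cite{BKN} generalized his $m$-stable spaces \cite{Smy11} and classified the Gorenstein compactifications without collisions. Blankers and Bozlee added collisions, generalizing Hassett's weights \cite{Has}. Recently Battistella, Di Lorenzo and Pernice \cite{BDP} extended the classification of \cite{BKN} to Artin stacks with proper good moduli spaces, again in genus one. We take the collision complex from \cite{BB}, and the idea of a downward closed set of levels from \cite{BKN}.

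In genus two, Battistella \cite{Bat} classified the Gorenstein singularities, constructed compactifications $\Mbar_{2,n}^{(m)}$ for $1\le m<n$, and raised the classification problem. Polishchuk \cite{Pol} and Johnson--Polishchuk \cite{JP} studied further models for $n\le2$. We know of no earlier explicit classification of the Gorenstein compactifications of $\M_{2,n}$.

Several of our tools have precedents. Battistella and Carocci \cite{BC} control Gorenstein contractions in genus two through the target of the hyperelliptic cover. Integral Weierstrass models are studied in \cite{Liu}, and our normal form for reducible fibers is classical, see \cite{CP}. Describing a proper quotient by choosing a side of each component of a $\mathbb G_m$-fixed locus goes back to Bia{\l}ynicki-Birula and Sommese \cite{BS}. The auxiliary Proposition \ref{prop:knudsen} adapts Knudsen's stabilization \cite{Knu} (compare \cite{Ile}), and we claim no novelty for it. Functions like our $\psi_{ij}$ appear in genus one in \cite{LP}.

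\subsection{Future directions}

We do not treat markings at singular points. In genus two we also leave aside characteristic two and the explicit description of non-Gorenstein compactifications. It would be natural to look for a genus two version of \cite{BDP}, and in particular to decide which of our spaces are projective.

\section{Main definitions and theorem statements}

Curves are proper, connected and reduced. We assume $2g-2+n>0$ and write $\Sigma$ for the divisor of markings. For a point or subcurve $Z$, let $\Marks(Z)$ be the set of indices of the markings on $Z$. All stacks live over a fixed nonempty open subscheme $U\subseteq\Spec\Z$. Let $\V_{g,n}$ be the closure of $\M_{g,n}$ in the stack of all $n$-pointed curves of arithmetic genus $g$.

\begin{definition}[{\cite{Smy13,BB}}]
A \dfn{modular compactification} of $\M_{g,n}$ is a nonempty open substack $\M\subseteq\V_{g,n}$ that is proper over $U$. It is \dfn{Gorenstein} if its curves are. It \dfn{admits collisions} if their markings are smooth points, and has \dfn{no collisions} if the markings are also distinct. Its \dfn{collision complex} $\K(\M)$ consists of the sets $\Marks(x)$, for $x$ a smooth point of a curve in $\M$.
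\end{definition}

The definition does not force $\M$ to contain every smooth curve, and we do not assume that it does. A simplicial complex on $[n]$ always contains the empty set and all singletons.

\subsection{Separating collisions from singularities}

Let $g\ge1$.

\begin{definition}
A connected subcurve $T\subset C$ of arithmetic genus zero is \dfn{pendant} if $T\cap\ol{C-T}$ is a single reduced point. It is a \dfn{tail} if moreover $C$ is at worst nodal at every point of $T$.

Suppose $C$ has smooth markings. A \dfn{resolution} of $C$ is obtained by attaching, at each point $x$ with $|\Marks(x)|\ge2$, a stable curve of genus zero that takes over the markings of $x$. If $\M$ admits collisions, $\M^\circ\subseteq\V_{g,n}$ denotes the locus of all resolutions of curves in $\M$.
\end{definition}

\begin{definition}\label{def:compatible}
Let $\N$ be a modular compactification with no collisions. A simplicial complex $\K$ on $[n]$ is \dfn{compatible} with $\N$ if
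\begin{enumerate}[label=(C\arabic*)]
\item each $I\in\K$ with $|I|\ge2$ equals $\Marks(T)$ for some tail $T$ of a curve in $\N$;
\item in a curve of $\N$, every pendant subcurve $T$ with $\Marks(T)\in\K$ is a tail.
\end{enumerate}
The \dfn{simplicially stable variant} $\N_\K\subseteq\V_{g,n}$ is then the locus of curves $C$ with smooth markings such that
\begin{enumerate}[label=(V\arabic*)]
\item every resolution of $C$ lies in $\N$;
\item $\Marks(x)\in\K$ for every $x\in C$;
\item $\Marks(T)\notin\K$ for every pendant subcurve $T\subset C$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:collisions}
Let $g\ge1$. The rules $\M\mapsto(\M^\circ,\K(\M))$ and $(\N,\K)\mapsto\N_\K$ are inverse bijections between
\begin{enumerate}
\item modular compactifications of $\M_{g,n}$ admitting collisions, and
\item pairs of a modular compactification $\N$ with no collisions and a compatible simplicial complex $\K$.
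\end{enumerate}
The stack $\N_\K$ is Gorenstein if and only if $\N$ is, and in that case \textup{(C2)} holds automatically.
\end{theorem}

Taking $\N=\Mbar_{g,n}$ recovers the nodal classification of \cite{BB} in positive genus. Combining the theorem with \cite{BKN} recovers the genus one classification of \cite{BB}. Outside the Gorenstein case (C2) is a real restriction: Example \ref{ex:novariant} gives compactifications with many tails and no nontrivial simplicially stable variant.

\subsection{The genus two case}\label{ssec:genus2}

Whenever $g=2$ is specified, we assume that $2$ is invertible on $U$. The empty set has one partition, which has no blocks. We write $\disc$ for a partition into singletons.

\begin{definition}
A \dfn{level} is a triple $\lambda=(a;P,R)$. Here the \dfn{weight} $a$ lies in $\{0,\dots,6\}$, $P$ is a partition of a subset $S\subseteq[n]$ called the \dfn{support}, and $R$ is a partition of $[n]-S$. We require
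\[
|P|\le2\ \text{ if } a=0,\qquad |P|\le1\ \text{ if } a=1,2,\qquad |R|\le1\ \text{ if } a=4,5,\qquad |R|\le2\ \text{ if } a=6 .
\]
The \dfn{opposite} of $\lambda$ is $\ol\lambda=(6-a;R,P)$. Given a second level $\lambda'=(a';P',R')$ with support $S'$, write $\lambda\preceq\lambda'$ if $a\le a'$, $S\subseteq S'$, and
\begin{enumerate}[label=(L\arabic*)]
\item if $a'\ge3$, each block of $P$ is a union of blocks of $P'$;
\item if $a\le3$, each block of $R'$ is a union of blocks of $R$;
\item if $a=a'=0$, then $P=P'|_S$ and $P\cup R$ refines $P'\cup R'$;
\item if $a=a'=6$, then $R'=R|_{[n]-S'}$ and $P'\cup R'$ refines $P\cup R$.
\end{enumerate}
\end{definition}

The relation $\preceq$ need not be transitive. Taking opposites reverses it.

\begin{definition}
Let $Q$ be a set of levels. Call $\lambda$ \dfn{neutral} if neither $\lambda$ nor $\ol\lambda$ lies in $Q$. We call $Q$ a \dfn{stability condition} if
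\begin{enumerate}[label=(Q\arabic*)]
\item $\lambda\preceq\lambda'$ and $\lambda'\in Q$ imply $\lambda\in Q$;
\item $Q$ contains no level together with its opposite;
\item every neutral level has weight $3$, and remains neutral when its two partitions are refined;
\item $(0;\{\{i\}\},\disc)\in Q$ for every $i\in[n]$.
\end{enumerate}
Let $\mathcal P(I)$ be the partition of $[n]$ into $I$ and singletons. We say that $Q$ and a simplicial complex $\K$ \dfn{do not overlap} if $(0;\{B\},\mathcal P(I)-\{B\})\in Q$ for each nonempty $I\in\K$ and each block $B$ of $\mathcal P(I)$.
\end{definition}

We next read levels off curves. Let $\G_n$ be the stack of Gorenstein curves $D$ of genus two with $n$ distinct smooth markings and $\omega_D(\Sigma)$ ample. The \dfn{tail partition} $\Pi(D)$ of $[n]$ puts two indices in one block when their markings lie on a common tail. Section \ref{ssec:forget} proves the following facts.

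Forgetting all markings gives a contraction $\kappa:D\to\ol D$ with $\ol D\in\G_0$. Either $\ol D$ is a double cover $Z^2=F(X,Y)$ of $\PP^1$ with $F$ a nonzero sextic, or $\ol D$ consists of two integral curves of genus one joined at a node. We call $D$ \dfn{unsplit} in the first case and \dfn{split} in the second. Over each non-nodal singular point of $\ol D$ lies one non-nodal singular point of $D$. The rest of that fiber consists of smooth rational curves through this point, which we call \dfn{spikes}, and of tails attached to the spikes. Grouping the markings in the fiber by spike gives the \dfn{spike partition}.

\begin{definition}
Let $D$ be unsplit and $c\in\PP^1$. The level $\lev_D(c)=(a;P,R)$ has weight $a=\operatorname{ord}_cF$, and its support $S$ is the set of markings over $c$.
\begin{itemize}
\item If $a\le2$, then $P$ groups the markings in $S$ by their image in $\ol D$. If $a\ge3$, then $P$ is the spike partition.
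\item If $a\le3$, then $R$ is the restriction of $\Pi(D)$ to $[n]-S$. If $a=4,5$, then $R$ has at most one block. If $a=6$, then $R$ groups the markings outside $S$ according to the two components of $\ol D$.
\end{itemize}
Let $D$ be split. A node of $D$ is \dfn{central} if it separates $D$ into two subcurves of genus one. If $S$ is the set of markings on one side, the level of the node is $(3;\Pi(D)|_S,\Pi(D)|_{[n]-S})$. It is well defined up to taking opposites.
\end{definition}

\begin{definition}
Let $Q$ be a stability condition. A curve $D\in\G_n$ is \dfn{$Q$-stable} if either
\begin{enumerate}
\item $D$ is unsplit and $\lev_D(c)\in Q$ for all $c\in\PP^1$; or
\item $D$ is split, every central node has neutral level, and $(3;P,\disc)\in Q$ whenever $P$ is the spike partition over a cusp of $\ol D$.
\end{enumerate}
Let $\Mbar_{2,n}(Q)\subseteq\G_n$ be the locus of $Q$-stable curves. If $Q$ and $\K$ do not overlap, a curve with smooth markings is \dfn{$(Q,\K)$-stable} if its resolutions are $Q$-stable and it satisfies (V2) and (V3). These curves form the stack $\Mbar_{2,\K}(Q)$.
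\end{definition}

\begin{theorem}\label{thm:construction}
Let $Q$ be a stability condition and $\K$ a simplicial complex on $[n]$ that do not overlap. Then $\Mbar_{2,\K}(Q)$ is a Gorenstein modular compactification of $\M_{2,n}$ admitting collisions, with collision complex $\K$. It is Deligne--Mumford where $30$ is invertible. It contains all of $\M_{2,n}$ if and only if $Q$ contains every level $(a;\disc,\disc)$ with $a\le1$.
\end{theorem}

\begin{theorem}\label{thm:classification}
Every Gorenstein modular compactification of $\M_{2,n}$ admitting collisions equals $\Mbar_{2,\K}(Q)$ for a unique such pair $(Q,\K)$.
\end{theorem}

\subsection{Examples}

The levels of weight at most $2$ form a stability condition, and it gives $\Mbar_{2,n}$. For $n=0$ there is no other. For $n=1$ there are four, according to whether the largest $a$ with $(a;\emptyset,\disc)\in Q$ is $2$, $3$, $4$ or $5$. The last omits the Weierstrass divisor; compare \cite{Pol}.

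\begin{example}
Let $n=2$. Put $\alpha_a=(a;\emptyset,1/2)$, $\beta_a=(a;\emptyset,12)$ and $\gamma_a=(a;1,2)$. Encode $Q$ by the function $d$ equal to $0$ on $Q$, to $1$ on neutral levels, and to $2$ on the rest.

The sequence $d(\gamma_0),\dots,d(\gamma_6)$ is nondecreasing from $0$ to $2$, and only $d(\gamma_3)$ may equal $1$. This leaves seven possible sequences. The remaining axioms say that $d$ vanishes on $\alpha_a$ and $\beta_a$ for $a\le2$, and that
\begin{gather*}
d(\alpha_3)=d(\beta_3)\le d(\beta_4)\le d(\beta_5)\le\min\{d(\alpha_6),d(\beta_6)\},\\
d(\beta_a)\le\min\{d(\gamma_a),\,2-d(\gamma_{6-a})\}\qquad(a=3,4,5).
\end{gather*}
Sort the solutions by the first of $\beta_3,\beta_4,\beta_5$, if any, that lies outside $Q$. There are $1+3+5+4\cdot7=37$ of them. The markings can be allowed to collide exactly when $d(\beta_6)=2$, which happens in $1+3+5+2\cdot7=23$ cases. The total is $60$.
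\end{example}

\begin{example}
Following \cite{Bat}, use the first marking as a reference point. Let $\mathcal J$ be any set of partitions of $[n]$ closed under refinement. Put a level $(a;P,R)$ whose support contains $1$ into $Q$ if $a\le1$, or if $a=2$ and $P\cup R\in\mathcal J$. Otherwise put its opposite into $Q$. This is a stability condition, and $\Mbar_{2,n}(Q)$ contains $\M_{2,n}$. Hence the number of compactifications grows at least doubly exponentially in $n$.
\end{example}

\section{Background on families of curves}

\subsection{Models}

A \dfn{test field} $K$ is the algebraic closure of a complete discretely valued field with algebraically closed residue field $k$. We write $A$ for its valuation ring, assume that $\Spec A$ lies over $U$, and normalize so that $\log|K^*|=\mathbb Q$. A \dfn{model} of a pointed curve over $K$ is an extension to a family of pointed curves over $A$.

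Every model descends to a discrete valuation ring. If the generic fiber is smooth, the total space is then normal, so the model is determined by the valuations attached to the components of its special fiber. Every specialization in $\V_{g,n}$ is realized over some $A$.

We use the valuative criterion in its usual refined form. Let $\mathcal X\subseteq\V_{g,n}$ be open and quasi-compact, and let $\mathcal X'\subseteq\mathcal X\cap\M_{g,n}$ be dense and open. Then $\mathcal X$ is proper if and only if each curve of $\mathcal X'$ over a test field has exactly one model in $\mathcal X$. Automorphism groups in a proper stack are proper, so they contain neither $\mathbb G_m$ nor $\mathbb G_a$.

\begin{lemma}\label{lem:split}
Let $C$ be a family of curves over $A$ whose generic fiber is a union of two subcurves meeting in one reduced point. Then their closures $C_1,C_2$ are families of curves, and $C$ is obtained by gluing them along a section.
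\end{lemma}

\begin{proof}
Descend to a discrete valuation ring and consider
\[
0\to\OO_C\to\OO_{C_1}\oplus\OO_{C_2}\to\OO_{C_1\cap C_2}\to0 .
\]
The family is smooth at the generic points of $C_k$, so $C_1\cap C_2$ is finite over the base. The sheaf $\mathrm{Tor}_1(\OO_{C_1\cap C_2},k)$ therefore has finite support. It embeds in $\OO_{C_k}$, so it vanishes. Thus $C_1\cap C_2$ is flat of degree one, and the sequence remains exact on the special fiber. This also shows that the special fibers of $C_1$ and $C_2$ are reduced.
\end{proof}

\begin{lemma}\label{lem:contract}
Let $C$ be a family of curves over $A$, and let $c_0:C_k\to D$ contract some disjoint pendant subcurves. Then $c_0$ extends to a morphism $c$ from $C$ to a family of curves with special fiber $D$, and $Rc_*\OO=\OO$. If $C_k$ is a resolution of $D$, then $c$ is also a resolution on the generic fiber.
\end{lemma}

\begin{proof}
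Choose an ample divisor on $D$ supported at general points, and lift it to a divisor $L$ on $C$ by Hensel's lemma. Since $Rc_{0*}\OO=\OO_D$, we have $H^1(C_k,mL)=0$ for $m\gg0$. So the section ring of a large multiple of $L$ is flat and commutes with base change. Its Proj gives $c$.

In the last assertion, the source is nodal near the contracted locus, the target is smooth near its image, and $\omega(\Sigma)$ is relatively ample there. These properties pass to the generic fiber, whose nontrivial fibers are thus stable tails.
\end{proof}

\subsection{Forgetting markings on Gorenstein curves}\label{ssec:forget}

The next lemma is well known; compare \cite[Proposition 2.1]{AFS}.

\begin{lemma}\label{lem:node}
Let $(\OO,\m)$ be the complete local ring of a singular point of a Gorenstein curve. Then $\m^\vee=\End(\m)$, and this ring contains $\OO$ with colength one. It is local unless the point is a node. If the germ is a union of two germs meeting in a reduced point, then it is a node.
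\end{lemma}

\begin{proof}
At any singular point $\m$ is not invertible, so $\End(\m)=\m^\vee\ne\OO$. The quotient by $\OO$ is $\mathrm{Ext}^1(k,\OO)$, which has length one in the Gorenstein case.

If $\End(\m)$ is not local, an idempotent splits $\m$ as $\m_1\oplus\m_2$. The germ is then a union of two germs meeting in a reduced point. For any such union,
\[
\OO\subsetneq\OO_1\times\OO_2\subseteq\End(\m_1)\times\End(\m_2)=\End(\m).
\]
Hence $\End(\m_i)=\OO_i$, and both germs are smooth.
\end{proof}

A curve of genus zero is built from lines by successive gluing at reduced points. So every pendant subcurve of a Gorenstein curve is a tail. We also recall adjunction for a subcurve $E$ of a Gorenstein curve $D$:
\begin{equation}\label{eq:adj}
\deg\omega_D|_E=2p_a(E)-2+\operatorname{length}(E\cap\ol{D-E}).
\end{equation}

\begin{proposition}\label{prop:knudsen}
The stack $\G_{n+1}$ is the universal curve over $\G_n$. The curve $D'$ attached to $D\in\G_n$ and a section $s$ has a contraction $c:D'\to D$ that is an isomorphism away from $s$. Over the complement of the markings, $D'=\operatorname{Proj}\Sym(\I_s^\vee)$.

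On a geometric fiber, $c$ is an isomorphism unless $s$ is marked or singular. In those cases $c^{-1}(s)$ is a line carrying $p_{n+1}$. This line is a tail if $s$ is marked. It meets the rest of $D'$ in two nodes if $s$ is a node, and in one non-nodal point if $s$ is any other singularity.
\end{proposition}

\begin{proof}
The construction is local on $D$. Over the smooth locus it is Knudsen's \cite{Knu}, so we work near a singular point.

First work over an algebraically closed field, and let $\m$ be the ideal of $s$. The partial normalization $\hat D=\Spec\End(\m)$ contains the subscheme $\Xi=V(\m)$ of length two. Glue $\PP^1$ to $\hat D$ along an embedding $\Xi\subset\mathbb A^1$ and put $p=p_{n+1}$ at infinity. Call the result $D'$. Its shape is as stated, by Lemma \ref{lem:node}.

The sequence $0\to\m\to\OO_{D'}\to\OO_{\PP^1}\to0$ gives $Rc_*\OO=\OO_D$ and $Rc_*\OO(p)=\m^\vee$. By duality $Rc_*\omega_{D'}=\omega_D$. A local generator of $\omega_D$ does not vanish identically on the line, since it does not lie in $\omega_{\hat D}=\m\omega_D$. So $c^*\omega_D\to\omega_{D'}$ is injective. The two sheaves have the same Euler characteristic, so the map is an isomorphism. Hence $D'\in\G_{n+1}$.

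Conversely, let $D'\in\G_{n+1}$ and put $L=\omega_{D'}(p_1+\dots+p_n)$. If $L$ is not ample, it has degree zero on the component $E$ containing $p$ and positive degree on the others. By \eqref{eq:adj}, $E$ is a line. Either it is a tail with two markings, or it meets $\hat D=\ol{D'-E}$ in a scheme $\Xi$ of length two.

In the second case define $D$ by $\OO_D=k+\I_\Xi\subset\OO_{\hat D}$. The contraction $c$ satisfies $Rc_*\OO=\OO_D$. The bundle $\omega_{D'}$ is trivial on $E$, and a trivialization extends to a neighborhood because $R^1c_*(\I_E\,\omega_{D'})=0$. So $\omega_D=c_*\omega_{D'}$ is invertible and $D\in\G_n$. Comparing colengths gives $\OO_{\hat D}=\End(\m)$. The two constructions are therefore inverse on geometric points.

Now consider families. The ideal $\I=\I_s$ is flat and has torsion-free fibers. Since the fibers of $D$ are Gorenstein, $\I^\vee$ is flat and commutes with base change, and $\I^\vee/\OO$ is a line bundle on $s$. If $h$ lifts a local generator of it, then
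\[
\Sym\I^\vee=\OO[T_0,T_1]/(fT_1-(fh)T_0:f\in\I).
\]
The relations form a module of linear forms on which reduction modulo $T_0$ is injective, so $T_0$ is a nonzerodivisor. We obtain exact sequences
\[
0\to\Sym^{j-1}\I^\vee\to\Sym^j\I^\vee\to(\I^\vee/\OO)^{\otimes j}\to0 .
\]
By induction $\Sym^j\I^\vee$ is flat, and on fibers it equals $c_*\OO(jp)$. Thus its Proj is a flat family whose fibers are the curves $D'$ above.

In the other direction, high powers of $L$ have no higher cohomology on fibers. They define a contraction $c:D'\to D$ that commutes with base change. The natural map $c_*\OO(p)\to\I^\vee$ is an isomorphism because it is one on fibers. For the same reason, so is the induced map $D'\to\operatorname{Proj}\Sym\I^\vee$.
\end{proof}

Iterating gives a proper, flat, representable morphism $\G_n\to\G_0$ and the contraction $\kappa:D\to\ol D$. The map $\kappa$ contracts the tails, and then the components on which the dualizing sheaf of the remaining curve is trivial. So it does not depend on the order of the markings. By separatedness over $\G_0$, neither do the partial forgetful maps.

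Induction on $n$ gives the description by spikes in Section \ref{ssec:genus2}. It also shows that the fiber of $\kappa$ over a smooth point is a point or a tail, and that the fiber over a node is a point or a chain of lines with tails attached. Forgetting markings restricts the tail partition and the spike partitions.

\begin{proposition}\label{prop:normalform}
Let $\ol C\in\G_0(A)$. Then one of the following holds.
\begin{enumerate}
\item $\ol C$ is the double cover $Z^2=F(X,Y)$, where $F$ is a sextic with nonzero reduction.
\item The special fiber consists of two integral curves of genus one joined at a node, and $\ol C\subset\PP(1,1,2,3)$ is given by
\begin{equation}\label{eq:split}
XY=tW,\qquad Z^2=G(X,Y,W).
\end{equation}
Here $|t|<1$, and $G$ has weighted degree $6$ with a unit as the coefficient of $W^3$.
\end{enumerate}
Conversely, all such equations define objects of $\G_0(A)$, with $\omega=\OO(1)$.
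\end{proposition}

\begin{proof}
Suppose the special fiber has no separating node. By Lemma \ref{lem:node}, complementary subcurves then meet in length at least two; that is, the curve is numerically $2$-connected. The canonical system of such a Gorenstein curve, other than $\PP^1$, has no base points \cite[Theorem 3.3]{CFHR}. As $\omega$ is ample of degree two, it defines a finite flat double cover. This gives (1).

If there is a separating node, ampleness and \eqref{eq:adj} show that $\omega$ has degree one on each side. So both sides are integral of genus one. Their Weierstrass equations present the canonical ring of the special fiber in the form \eqref{eq:split} with $t=0$. The canonical ring is flat and commutes with base change, so the generators and relations lift. Factor the lift of $XY$ by Hensel's lemma and complete the square in $Z$ to obtain (2).

Conversely, these complete intersections avoid the singular points of the weighted projective space, so adjunction applies.
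\end{proof}

The curves in $\G_0$ have planar singularities. Hence $\G_0$ is smooth and of finite type over $U$, and $\M_2$ is dense in it. A flat family of curves with smooth generic fiber over a normal integral base has normal integral total space, by Serre's criterion. By Proposition \ref{prop:knudsen}, $\G_n$ is therefore a normal, quasi-compact open substack of $\V_{2,n}$.

\begin{corollary}\label{cor:inG}
Every Gorenstein modular compactification of $\M_{2,n}$ with no collisions lies in $\G_n$.
\end{corollary}

\begin{proof}
Suppose $\deg\omega(\Sigma)\le0$ on a component $E$. By \eqref{eq:adj}, $E$ is a line on which the markings and the intersection with the rest of the curve have total length at most two. The automorphisms of $E$ fixing this subscheme extend to the whole curve. They include a copy of $\mathbb G_m$ or $\mathbb G_a$, contradicting properness.
\end{proof}

\section{Simplicially stable variants}

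In this section $g\ge1$ and singularities are arbitrary. Any two tails of a curve are nested or disjoint. In a modular compactification every line in a pendant subcurve has at least three special points, since otherwise $\mathbb G_m$ would act. So tails are stable, and pendant subcurves carry at least two markings.

We use two results from \cite[\S2.1]{BB}. First, $\K(\M)$ is a simplicial complex. Second, if $I\in\K(\M)$ is nonempty, then no curve in $\M$ has a connected subcurve of genus zero that is marked by $I$ and attached at a single node.

We also use the relative Fulton--MacPherson space \cite{FM}, built by iterating Knudsen's stabilization over the smooth locus. It is proper and representable over the stack of curves with smooth markings, and is an isomorphism where the markings are distinct. Its fiber over $C$ is the product $\prod_x\Mbar_{0,|\Marks(x)|+1}$ over the points with at least two markings, which parametrizes the resolutions of $C$.

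\begin{lemma}\label{lem:resolve}
If $\M$ admits collisions, then $\M^\circ$ is a modular compactification with no collisions. The complex $\K(\M)$ is compatible with it, and $\M\subseteq(\M^\circ)_{\K(\M)}$.
\end{lemma}

\begin{proof}
The locus $\M^\circ$ is the image of the Fulton--MacPherson space over $\M$, so it is constructible and quasi-compact. It is stable under generization by Lemma \ref{lem:contract} and the openness of $\M$. Hence it is open.

A smooth curve in $\M(K)$ with distinct markings has a unique model in $\M$. This model has a unique resolution over $A$, which is a model in $\M^\circ$. By Lemma \ref{lem:contract}, every model in $\M^\circ$ arises in this way. So $\M^\circ$ is proper.

Put $\K=\K(\M)$. We claim that the curves of $\M$ satisfy (V3). Suppose $C=C_1\cup T$ lies in $\M$, with $T$ pendant and $\Marks(T)\in\K$. Contracting $T$ in a smoothing of $C$ shows that $C_1$ is smoothable. The curve $T$ is smoothable because it has genus zero. Any curve obtained by gluing $C_1$ to $T$ at a point is thus a limit of nodal curves, and lies in $\V_{g,n}$. Move the two gluing points to general smooth points. By openness the resulting curve lies in $\M$, contradicting the second result quoted above.

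Conditions (V1), (V2) and (C1) hold by definition. For (C2), let $C'\to C$ be a resolution with $C\in\M$, and let $T\subset C'$ be pendant with $\Marks(T)\in\K$. If $T$ were not contracted, its image would violate (V3). So $T$ lies in one of the attached nodal curves, and it is a tail.
\end{proof}

\begin{lemma}\label{lem:saturate}
Let $\K$ be compatible with $\N$ and let $C'\in\N$. The curve $C$ obtained by contracting all tails of $C'$ with markings in $\K$ lies in $\N_\K$.
\end{lemma}

\begin{proof}
The curve $C$ is smoothable by Lemma \ref{lem:contract}, and (V2) is clear. The preimage of a pendant subcurve of $C$ is pendant with the same markings, so (C2) gives (V3).

For (V1), write $C\cup T$ for an arbitrary resolution, where $T$ denotes the collection of attached curves. The variety of resolutions is irreducible, and those in $\N$ form a nonempty open subset. So there is a collection $\mathcal T$ of stable families over some $A$, with special fiber $T$, such that $C_K\cup\mathcal T_K\in\N(K)$.

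Take the model of this curve in $\N$. By Lemma \ref{lem:split}, it is glued from a model $\mathcal C$ of $C_K$ and models of the curves in $\mathcal T_K$. By (C2), the special fibers of the latter are stable tails, attached at smooth points of $\mathcal C_k$. Uniqueness of stable limits shows that they equal $T$.

Now glue $\mathcal C$ to the constant families with fiber $T$. The special fiber is unchanged, so the whole family lies in $\N$. Its generic fiber is $(C\cup T)_K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:collisions}]
Let $\K$ be compatible with $\N$. Condition (V1) is open because the Fulton--MacPherson space is proper, and (V2) is clearly open. The failure of (V3) is constructible, and it is stable under specialization by Lemma \ref{lem:split}. So $\N_\K$ is open. Its curves have boundedly many components, so it is quasi-compact \cite[Appendix B]{Smy13}.

Consider a smooth curve in $\N(K)$. In its model in $\N$, contract the tails with markings in $\K$. By Lemmas \ref{lem:contract} and \ref{lem:saturate}, this gives a model in $\N_\K$. Conversely, the resolution of any model in $\N_\K$ is the model in $\N$, by (V1). By (V2) and (V3), the contracted tails are exactly those with markings in $\K$. So the model in $\N_\K$ is unique, and $\N_\K$ is proper.

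By (V1) and Lemma \ref{lem:saturate}, $(\N_\K)^\circ=\N$. The collision complex of $\N_\K$ lies in $\K$ by (V2), and it contains $\K$ by (C1) and downward closure. In the other direction, the inclusion in Lemma \ref{lem:resolve} is an open immersion of proper irreducible stacks, hence an equality.

Finally, resolutions add only nodes, and pendant subcurves of Gorenstein curves are tails.
\end{proof}

\begin{example}\label{ex:novariant}
Let $n\ge3$. The unmarked vertices of stable graphs form an extremal assignment. By \cite[Theorem 1.9]{Smy13}, contracting the unmarked components of stable curves gives a modular compactification $\N$, and it has no collisions. Every two-element set $I$ marks a tail of some curve in $\N$.

Now take a stable curve in which an unmarked line meets an $I$-marked tail once and a component of genus $g-1$ twice, the latter carrying the other markings. Its contraction lies in $\N$ and has an $I$-marked pendant line through a triple point. So (C2) fails for every complex that has an edge, and $\N$ is its own only simplicially stable variant.
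\end{example}

\section{Genus two curves via trees}

\subsection{Levels and automorphisms}

We first express the tail and spike partitions in coordinates. Consider a family in $\G_n$, an affine chart $z^2=f(x)$ of $\ol D$, and two markings with images $(x_i,z_i)$ and $(x_j,z_j)$ in this chart.

The function $h_i=(z+z_i)/(x-x_i)$ multiplies the ideal $\I=(x-x_i,z-z_i)$ into $\OO$, and it is not regular on any fiber. So $1$ and $h_i$ generate $\I^\vee$. By Proposition \ref{prop:knudsen}, $h_i$ is a morphism to $\PP^1$ on the part over our chart of the curve that remembers only $p_i$. Let $\psi_{ij}\in\PP^1$ be its value at the image of $p_j$. This is a morphism from the base of the family to $\PP^1$.

\begin{lemma}\label{lem:psi}
On a geometric fiber, $\psi_{ij}=\infty$ if and only if $p_i$ and $p_j$ lie on a common tail. If both lie over $x=0$ and $\operatorname{ord}_0f\ge3$, then $\psi_{ij}\ne0$ if and only if they belong to the same spike. Replacing $(x,z)$ by $(\alpha x,\beta z)$ multiplies $\psi_{ij}$ by $\beta/\alpha$.
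\end{lemma}

\begin{proof}
We may forget all other markings. The only pole of $h_i$ is $p_i$, which gives the first claim. In the second, $h_i$ is a coordinate on the spike of $p_i$. It vanishes at the singular point, because $h_i^2=f/x^2$ on the other branches. The last claim follows from the formula for $h_i$.
\end{proof}

\begin{definition}
An unsplit curve $D$ with a coordinate $x=X/Y$ is an \dfn{atom} if $F$ is a multiple of $X^aY^{6-a}$, all markings lie over $0$ and $\infty$, and each spike carries a single block of $\Pi(D)$.
\end{definition}

On an atom, the levels of $0$ and $\infty$ are opposite.

\begin{lemma}\label{lem:aut}
A curve $D\in\G_n$ lies in no modular compactification in each of the following cases.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\ol D$ is the curve $Z^2=X^6$, and all markings lie over $X=0$.
\item $D$ is an atom.
\item $D$ is split and one component $E$ of $\ol D$ is cuspidal, no marking lies over a point of $E$ other than the cusp and the node, and each spike over the cusp carries a single block of $\Pi(D)$.
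\end{enumerate}
\end{lemma}

\begin{proof}
In case (a), $\mathbb G_a$ acts on $\ol D$ by $Y\mapsto Y+sX$. In cases (b) and (c), $\mathbb G_m$ acts by scaling, trivially on the other component in (c). Add the markings one at a time. By Proposition \ref{prop:knudsen}, the action lifts at each step provided that it fixes the position of the new marking.

The group fixes all special points. It therefore acts trivially on every contracted line with three special points, and $\mathbb G_a$ acts trivially on spikes as well. So the position is fixed unless we are in case (b) or (c) and it is a non-special point of a spike on which $\mathbb G_m$ acts nontrivially. That spike would then carry two blocks of $\Pi(D)$, which is excluded.
\end{proof}

Say that $\lambda$ is \dfn{adjacent} to $\lambda'$ if some unsplit $D$ has $\lev_D(0)=\lambda$ and $\lev_D(\infty)=\ol{\lambda'}$.

\begin{lemma}\label{lem:adjacent}
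If $\lambda$ is adjacent to $\lambda'$, then $\lambda\preceq\lambda'$. If $\lambda\preceq\lambda'$, then there is a chain from $\lambda$ to $\lambda'$ in which each level is adjacent to the next.
\end{lemma}

\begin{proof}
Write $\lambda=(a;P,R)$ and $\lambda'=(a';P',R')$. Suppose $D$ witnesses adjacency, and put $\Pi=\Pi(D)$. Clearly $a\le a'$ and $S\subseteq S'$. The blocks of $P$ are unions of blocks of $\Pi$. If $a'\ge3$ then $P'=\Pi|_{S'}$, which gives (L1). If $a=a'=0$ then $P\cup R=\Pi$, and each component of $\ol D$ has one point over $0$. This gives (L3). The other two conditions follow by symmetry.

For the converse we build curves using Proposition \ref{prop:knudsen}. Given $\ol D$, we may prescribe $\Pi$ and the images of its blocks, provided that distinct blocks share only singular points. We may also prescribe how the blocks over a non-nodal singular point are grouped into spikes. To \emph{place} a partition over a point of $\PP^1$ will mean to make its blocks into blocks of $\Pi$ over that point, on distinct spikes or at distinct points of $\ol D$.

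Suppose $a\le3$ and $R$ refines $R_0$. Take $F=X^aY^{6-a}$ and place $P$ over $0$. Over $\infty$, take tail partition $R$ and spike partition $R_0$. This curve shows that
\begin{equation}\label{eq:step}
(a;P,R)\ \text{ is adjacent to }\ (a;P,R_0).
\end{equation}
Symmetrically, $(a';P_0,R')$ is adjacent to $(a';P',R')$ if $a'\ge3$ and $P'$ refines $P_0$.

Now let $\lambda\preceq\lambda'$. Choose $F$ with orders $a$ at $0$ and $6-a'$ at $\infty$. Place $P$ over $0$ and $R'$ over $\infty$. Over one further general point place $S'-S$ as a single block, with two exceptions. If $a'=0$, place $P'|_{S'-S}$ there instead, and choose components so that they induce $P'$ on $S'$. This is possible by (L3). If $a=6$, proceed symmetrically.

The resulting curve makes some level $(a;P,R_0)$ adjacent to some level $(a';P_0,R')$. If $a\ge4$ then $R_0=R$. If $a\le3$ then $R$ refines $R_0$, by (L2) and (L3), so \eqref{eq:step} applies. The same argument applies at the other end.
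\end{proof}

\subsection{The tree of models}

Fix an unsplit curve $C\in\G_n(K)$, not necessarily smooth. Since $\G_n\to\G_0$ is proper and representable, the models of $C$ in $\G_n$ correspond bijectively to the models of $\ol C$ in $\G_0$. We count the six branch points of $\ol C\to\PP^1$ with multiplicity.

Let $\TT$ be the set of coordinates on $\PP^1_K$ modulo $\mathrm{PGL}_2(A)$, or equivalently the set of Gauss valuations on its function field. This is a tree with rational distances. The \dfn{directions} at $\tau\in\TT$ are the points of the reduction $\PP^1_k$. Every other point of $\TT$, and every point of $\PP^1(K)$, lies in one direction from $\tau$.

A coordinate $x$ defines a line $(\tau_r)_{r\in\mathbb Q}$ in $\TT$, where $\tau_r$ is the class of $x/s$ with $\log|s|=r$. At $\tau_r$, the direction $0$ is that of decreasing $r$. Any two points of $\TT$ lie on a line.

Given $\tau$, scale $Z$ so that $F$ has integral coefficients and nonzero reduction in the corresponding coordinate. This defines a model $C_\tau$ of $C$ in $\G_n$. Let $D_\tau$ be its special fiber, and put $\lev(\tau,c)=\lev_{D_\tau}(c)$. The weight of this level counts the branch points in direction $c$. Below, $\epsilon$ denotes a sufficiently small positive rational number.

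\begin{lemma}\label{lem:line}
Fix a line and put $\lambda(r)=\lev(\tau_r,0)$.
\begin{enumerate}
\item The function $\lambda$ is a left continuous step function with finitely many steps, and $D_{\tau_r}$ is an atom for all but finitely many $r$.
\item For every $r$, we have $\lev(\tau_r,\infty)=\ol{\lambda(r+\epsilon)}$ and $\lambda(r)\preceq\lambda(r+\epsilon)$.
\item For $r\ll0$, we have $\lambda(r)=\lev_C(0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\lambda(r)=(a;P,R)$. The weight $a$ and the support $S$ record the branch points and markings with $\log|x|<r$. So $\mathbb Q$ is divided into finitely many intervals, open on the left and closed on the right, on which they are constant.

On one such interval, $C_{\tau_r}$ has coordinates $x/s$ and $z/(bs^{a/2})$, where $\log|s|=r$ and $b\in K^*$ is fixed. Let $\psi_{ij}\in\PP^1(K)$ be computed on $C$ in the coordinates $(x,z/b)$. Let $\psi'_{ij}$ be computed in the chart at infinity, with coordinates $1/x$ and $z'=z/(bx^3)$. Applying Lemma \ref{lem:psi} to $C_{\tau_r}$ gives the following.
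\begin{itemize}
\item If $a\ge3$, then $i,j\in S$ share a block of $P$ if and only if $|\psi_{ij}s^{1-a/2}|\ge1$. They share a tail if and only if the inequality is strict.
\item If $a\le3$, then $i,j\notin S$ share a block of $R$ if and only if $|\psi'_{ij}s^{2-a/2}|>1$.
\end{itemize}
The first exponent is negative and the second is positive, so both conditions are left continuous in $r$. If $a=0$, then $P$ is determined by the reductions of the ratios $z_i/z_j$. If $a=6$, then $R$ is determined by the reductions of the ratios $z'_i/z'_j$. These do not depend on $s$.

The curve $D_{\tau_r}$ is an atom unless some branch point or marking has $\log|x|=r$, or one of the displayed absolute values equals $1$. This proves (1). Applying (1) to $1/x$ gives
\[
\lev(\tau_r,\infty)=\lev(\tau_{r+\epsilon},\infty)=\ol{\lambda(r+\epsilon)},
\]
and Lemma \ref{lem:adjacent} completes (2).

For $r\ll0$, the weight and support are those of $\lev_C(0)$. The two inequalities become $\psi_{ij}\ne0$ and $\psi'_{ij}=\infty$, and the ratios above equal $\pm1$. Lemma \ref{lem:psi} applied to $C$ now gives (3).
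\end{proof}

A \dfn{central segment} is a segment $[\tau_0,\tau_\ell]$ of a line, with $\ell>0$, such that three branch points have $\log|x|\le0$ and three have $\log|x|\ge\ell$.

\begin{proposition}\label{prop:models}
Every model of $C$ in $\G_n$ with unsplit special fiber has the form $C_\tau$. A model with split special fiber $D$ determines a central segment $[u,v]$. The components $E_u,E_v$ of $\ol D$ can be labeled so that the part of $D$ over $E_u$ minus the node is the part of $D_u$ lying away from the direction of $v$, and symmetrically.

If $C$ is smooth, its models in $\G_n$ correspond bijectively to the points and central segments of $\TT$.
\end{proposition}

\begin{proof}
The first claim is Proposition \ref{prop:normalform}(1). In the split case use \eqref{eq:split}. Here $t\ne0$, because $C$ is unsplit. The chart $Y\ne0$ has coordinates $x=W/Y^2=X/(tY)$ and $z=Z/Y^3$, and its equation is $z^2=G(tx,1,x)$. The right side reduces to a cubic. So this is an affine chart of the double cover attached to $u=\tau_0$, and three branch points have $|x|\le1$.

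The chart $X\ne0$ has coordinate $1/(t^2x)$. It gives the same statements for $v=\tau_\ell$, where $\ell=-2\log|t|$. The construction in Proposition \ref{prop:knudsen} is local, so the pointed models also agree over these charts.

Conversely, given a central segment, choose $t$ with $\ell=-2\log|t|$. After scaling $z$, the equation of $\ol C$ is
\[
z^2=\prod_{i=1}^3(x-\alpha_i)\prod_{i=1}^3(1-t^2\beta_ix)=\sum_{j=0}^6f_jx^j,\qquad \alpha_i,\beta_i\in A .
\]
Then $f_3$ is a unit and $f_{3+j}\in t^{2j}A$. So \eqref{eq:split} defines a model if we take
\[
G=\sum_{j=0}^3f_jW^jY^{6-2j}+\sum_{j=1}^3t^{-2j}f_{3+j}W^{3-j}X^{2j}.
\]
In all cases, the components of $\ol D$ correspond to all the valuations lying over $\tau$, or over $u$ and $v$. For smooth $C$, these determine the model.
\end{proof}

We call $u$ and $v$ the \dfn{endpoints} of the model. The model $C_\tau$ has two equal endpoints $u=v=\tau$.

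\begin{lemma}\label{lem:splitlevel}
Consider a model with split special fiber $D$ and endpoints $u=\tau_0$, $v=\tau_\ell$. Put $\Pi=\Pi(D)$, and let $S_u$ be the set of markings over $E_u$ minus the node. Then $\lambda(\epsilon)=(3;\Pi|_{S_u},R)$, where $R$ refines $\Pi|_{[n]-S_u}$.
\end{lemma}

\begin{proof}
We have $\lambda(\epsilon)=\ol{\lev(u,\infty)}$, so Proposition \ref{prop:models} identifies its first partition. Let $i,j$ share a block of $R$, and put $r=\min\{\ell,\log|x_i|\}$. The levels on $(0,r]$ have weight $3$, and their supports do not contain $i$. By Lemma \ref{lem:line}(2) and (L2), $i$ and $j$ share a block of the second partition of each of them. So $p_i$ and $p_j$ lie on a common tail of $D_{\tau_r}$, not over $0$. If $r=\ell$, this part of $D_v$ is part of $D$, and we are done.

If $r<\ell$, the two markings have the same image on $\ol D_{\tau_r}$, at a point where both coordinates are finite and nonzero. So $x_j/x_i$ and $z_j/z_i$ reduce to $1$. The functions $\xi=YW/Z=x/z$ and $\xi'=XW/Z$ are local coordinates at the node of \eqref{eq:split}, and $\xi\xi'$ is $t$ times a unit. Adding the marking $p_i$ inserts a line with coordinate $\xi/\xi(p_i)$. Since $\xi(p_j)/\xi(p_i)$ reduces to $1$, the section $p_j$ meets $p_i$ on this line. So the two lie on a common tail of $D$.
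\end{proof}

The next lemma detects the position of the endpoints algebraically. The space $H^0(\ol C,\omega^{2})$ consists of binary quadratic forms, and each model of $\ol C$ defines a lattice in it.

\begin{lemma}\label{lem:bican}
Let $\Lambda$ be the lattice of a model with endpoints $u,v$, and let $\tau\ne u,v$. Rescale $\Lambda$ so that its forms have integral coefficients in the coordinates of $\tau$ and do not all reduce to zero. Then their reductions span a line. It is generated by the quadratic form whose two zeros are the directions of $u$ and $v$ from $\tau$.
\end{lemma}

\begin{proof}
The lattice is spanned by $Y^2$, $XY/t$ and $X^2$, where we put $t=1$ and $\ell=0$ if $u=v$. Suppose $\tau=\tau_r$ lies on the line of $x=X/(tY)$. The Gauss norms of the three generators are then in the ratio $1:e^r:e^{2r-\ell}$. The first is strictly largest for $r<0$, the second for $0<r<\ell$, and the third for $r>\ell$. This is the claim.

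If $\tau$ is off the line, then $X$ and $Y$, suitably scaled, reduce to the same linear form. It vanishes at the direction that contains the line, and hence both endpoints.
\end{proof}

\section{Genus two compactifications admitting collisions}

\subsection{Construction of the $Q$-stable spaces}

Fix a stability condition $Q$. Set $d(\lambda)=0$ if $\lambda\in Q$, $d(\lambda)=2$ if $\ol\lambda\in Q$, and $d(\lambda)=1$ if $\lambda$ is neutral. Then $d(\lambda)+d(\ol\lambda)=2$.

\begin{lemma}\label{lem:d}\hfill
\begin{enumerate}
\item If $\lambda\preceq\lambda'$, then $d(\lambda)\le d(\lambda')$. In particular, $d(\lambda(r))$ is nondecreasing along every line.
\item Every level $(a;\emptyset,R)$ with $a\le2$ lies in $Q$.
\item If $d(3;P,R)\le1$, then $d(3;P,R)=d(3;P,\disc)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply (Q1) to $\lambda\preceq\lambda'$ and to $\ol{\lambda'}\preceq\ol\lambda$, and use Lemma \ref{lem:line}. A level $\lambda$ as in (2) satisfies $\lambda\preceq\ol\lambda$. So $d(\lambda)\le1$, and (Q3) rules out equality. Part (3) follows from $(3;P,\disc)\preceq(3;P,R)$ if the value is $0$, and from (Q3) if it is $1$.
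\end{proof}

\begin{proposition}\label{prop:adapted}
Let $C\in\G_n(K)$ be unsplit. For a model with endpoints $u,v$ and special fiber $D$, the following are equivalent.
\begin{enumerate}
\item $D$ is $Q$-stable.
\item At $u$ and at $v$, the direction containing the other endpoint, if there is one, has neutral level, and every other direction has level in $Q$.
\item For every $\tau\in\TT$ and every direction $c$ at $\tau$, exactly $d(\lev(\tau,c))$ of the two endpoints lie in direction $c$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $u=v$, then (1) and (2) are the same statement. Let $u=\tau_0$ and $v=\tau_\ell$ be distinct. Let $\nu$ be the level of a central node, with support on the side of $E_u$. By Lemma \ref{lem:splitlevel} and its mirror image,
\[
\lambda(\epsilon)\preceq\nu\preceq\lambda(\ell).
\]
Moreover, $\lambda(\epsilon)$ refines the level of the first central node, and $\lambda(\ell)$ refines that of the last. By Lemma \ref{lem:d}(1) and (Q3), all central nodes have neutral level if and only if $\lambda(\epsilon)$ and $\lambda(\ell)$ are neutral.

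Assume that they are. A direction $c\ne\infty$ at $u$ has $\lev(u,c)\preceq\lambda(\epsilon)$ by Lemma \ref{lem:adjacent}, so $d(\lev(u,c))\le1$. If its weight is less than $3$, then its level lies in $Q$. Its weight is $3$ exactly when $E_u$ has a cusp over $c$. In that case Lemma \ref{lem:d}(3) shows that $\lev(u,c)\in Q$ if and only if $(3;P,\disc)\in Q$, where $P$ is the spike partition. The same holds at $v$, so (1) and (2) are equivalent.

Clearly (3) implies (2). Assume (2), and first suppose that no endpoint lies in direction $c$ from $\tau$. Follow the path from $\tau$ to the nearest point $\tau'$ of $[u,v]$. Let $c'$ be the direction at $\tau'$ from which the path arrives, with $c'=c$ if $\tau'=\tau$. By monotonicity it suffices to show $d(\lev(\tau',c'))=0$. If $\tau'$ is an endpoint, this is (2). Otherwise $\lev(\tau',c')$ has weight $0$ and is adjacent to a level along the segment. The latter is neutral by monotonicity, so $d(\lev(\tau',c'))\le1$, and (Q3) gives the value $0$.

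If exactly one endpoint lies in direction $c$, then $c$ points along the segment, and its level is neutral. If both do, move slightly in direction $c$ and apply the first case to the reverse direction. Its level is opposite to $\lev(\tau,c)$ by Lemma \ref{lem:line}(2).
\end{proof}

\begin{proposition}[Deformation openness]\label{prop:open}
The locus $\Mbar_{2,n}(Q)$ is open in $\G_n$.
\end{proposition}

\begin{proof}
The data that enter the definition of $Q$-stability vary constructibly. So it suffices to consider a family over $A$ with $Q$-stable special fiber $D$ and show that its generic fiber $C$ is $Q$-stable.

Suppose $C$ is unsplit. Given a point of $\PP^1(K)$, choose a coordinate in which it is $0$. For $r\ll0$, neither endpoint lies in direction $0$ from $\tau_r$. Proposition \ref{prop:adapted} and Lemma \ref{lem:line}(3) give $\lev_C(0)\in Q$.

Suppose $C$ is split. By Lemmas \ref{lem:split} and \ref{lem:node}, central nodes specialize to central nodes and tails specialize to tails. So the level of each central node of $C$ refines a neutral level, and it is neutral.

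A cusp of $\ol C$ specializes to a cusp of $\ol D$. By \eqref{eq:split} with $t=0$, the family has a chart $z^2=x^3$ around it. Let $P$ and $P_0$ be the two spike partitions, with supports $S\subseteq S_0$. Let $i\in S$, and let $j\in S_0$ lie outside the block of $P$ containing $i$. Either $j\in S$ and $\psi_{ij}=0$, or $j\notin S$ and $\psi_{ij}^2=z_j^2/x_j^2=x_j$. In both cases $\psi_{ij}$ reduces to zero, so $i$ and $j$ lie in different blocks of $P_0$. Hence $(3;P,\disc)\preceq(3;P_0,\disc)$, and (Q1) applies.
\end{proof}

\begin{proposition}\label{prop:proper}
The stack $\Mbar_{2,n}(Q)$ is a modular compactification.
\end{proposition}

\begin{proof}
Let $C$ be a smooth curve over $K$ whose branch points and markings give $6+n$ distinct points of $\PP^1$. It is $Q$-stable by (Q4) and Lemma \ref{lem:d}(2). Condition (3) of Proposition \ref{prop:adapted} determines the endpoints, so $C$ has at most one $Q$-stable model. We construct a model satisfying condition (2).

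Suppose first that some $\lev(\tau,c)$ is neutral. Then three branch points lie in direction $c$. Choose a coordinate with $0$ at one of them and $\infty$ at one of the other three. Its line passes through $\tau$, and the weight of $\lambda(r)$ differs from $3$ for $|r|\gg0$. By monotonicity, $\lambda(r)$ is neutral exactly on a bounded nonempty interval $(r_1,r_2]$. So $u=\tau_{r_1}$ and $v=\tau_{r_2}$ bound a central segment.

Each direction $c'\ne\infty$ at $u$ has $d(\lev(u,c'))\le1$. If its weight is less than $3$, its level lies in $Q$. If its weight is $3$, it contains the branch point $0$, and its level $\lambda(r_1)$ lies in $Q$ by the choice of $r_1$. The same holds at $v$, so condition (2) is satisfied.

Now suppose that no $\lev(\tau,c)$ is neutral. The convex hull of the $6+n$ points is a finite tree with $6+n$ unbounded ends. By Lemma \ref{lem:line}, we may subdivide it at finitely many points so that the two directions along each edge have constant, opposite levels. Orient each edge in the direction whose level is not in $Q$. The ends point inward, by Lemma \ref{lem:line}(3) and the stability of $C$.

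Some vertex $\tau$ therefore has no outgoing edge. The directions at $\tau$ that leave the hull have levels $(0;\emptyset,R)$, which lie in $Q$. So $D_\tau$ is $Q$-stable.
\end{proof}

\begin{lemma}\label{lem:overlap}
A simplicial complex $\K$ is compatible with $\Mbar_{2,n}(Q)$ if and only if $Q$ and $\K$ do not overlap.
\end{lemma}

\begin{proof}
Only (C1) is at issue. A curve with an $I$-marked tail deforms to a general smooth curve with a general $I$-marked line attached, by smoothing the two sides as in Lemma \ref{lem:resolve}. By openness, (C1) holds for $I$ exactly when this general curve is $Q$-stable. Its levels with empty support have weight at most $1$, so they lie in $Q$. Its other levels are $(0;\{B\},\mathcal P(I)-\{B\})$ for $B\in\mathcal P(I)$. For $|I|=1$, these lie in $Q$ by (Q4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:construction}]
The first assertion follows from Proposition \ref{prop:proper}, Lemma \ref{lem:overlap} and Theorem \ref{thm:collisions}. The last holds because the levels that occur on curves in $\M_{2,n}$ are exactly the $(a;\disc,\disc)$ with $a\le1$.

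It remains to exclude infinitesimal automorphisms when $30$ is invertible. Such an automorphism extends to any resolution, so suppose that a $Q$-stable curve $D$ has one. Since $\G_n\to\G_0$ is representable, it induces a nonzero vector field on $\ol D$.

If $D$ is unsplit, we obtain a nonzero vector field on $\PP^1$. It vanishes at the images of the markings. It also vanishes at the branch points, since their multiplicities are invertible. So all of these lie in a set of at most two points. If one point suffices, we are in case (a) of Lemma \ref{lem:aut}. Otherwise the field is a multiple of $x\partial_x$. Over a point of weight $a\ge3$, it acts on $\psi_{ij}$ with the nonzero weight $\pm(1-a/2)$. Hence $\psi_{ij}\in\{0,\infty\}$, and $D$ is an atom.

If $D$ is split, apply the same argument to the Weierstrass equation of a component on which the field is nonzero. We arrive at case (c). Each case contradicts Lemma \ref{lem:aut}.
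\end{proof}

\subsection{Classification of Gorenstein compactifications}

Fix a Gorenstein modular compactification $\M$ of $\M_{2,n}$ with no collisions. It is open in $\G_n$ by Corollary \ref{cor:inG}. Put $\M'=\M\cap\M_{2,n}$. By the endpoints of a curve $C\in\M'(K)$ we mean those of its model in $\M$. Since $\G_n$ is irreducible, every curve in $\G_n$ is the special fiber of a model of some such $C$.

\begin{lemma}\label{lem:twodirections}
Let $C\in\M'(K)$, and suppose that $D_\tau$ is an atom. Then each endpoint of $C$ differs from $\tau$ and lies in direction $0$ or $\infty$.
\end{lemma}

\begin{proof}
Suppose an endpoint $u$ lies in another direction. Seen from $u$, all branch points and markings then lie in a single direction. So $u$ does not bound a central segment, and the model is $C_u$. This is case (a) of Lemma \ref{lem:aut}.

If both endpoints equal $\tau$, we are in case (b). If exactly one does, then the atom has weight $3$, and Proposition \ref{prop:models} puts us in case (c).
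\end{proof}

Let $H_0=\mathbb A^7_U-\{0\}$ be the space of nonzero binary sextics, and put $H=H_0\times_{\G_0}\G_n$. This is a tower of universal curves over $H_0$, so it is a normal integral scheme.

For a level $\lambda=(a;P,R)$, let $H_\lambda\subset H$ be the locus of atoms with $F=X^aY^{6-a}$ and $\lev(0)=\lambda$. If $a=0$, we also fix which of the two points over $0$ carries each block of $P$. The two choices are exchanged by $Z\mapsto-Z$. We do the same for $R$ if $a=6$.

\begin{lemma}\label{lem:connected}
The locus $H_\lambda$ is closed, nonempty and connected.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:psi}, $H_\lambda$ is cut out by prescribing $F$, the images of the markings in $\ol D$, and equations $\psi_{ij}=0$ or $\psi_{ij}=\infty$. So it is closed. For $n=0$ it is a copy of $U$.

Forgetting the last marking gives a proper map from $H_\lambda$ to the locus of the restricted level. A geometric fiber is the set of allowed positions of $p_n$. If $p_n$ lies over a point of weight at most $2$, this set is a fiber of $\kappa$. Otherwise it is the non-nodal singular point if $\{n\}$ is a block, and the marking or maximal tail carrying the rest of its block if not. All of these are nonempty and connected, so we conclude by induction.
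\end{proof}

\begin{proposition}\label{prop:invariance}
There is a unique function $d$ from levels to $\{0,1,2\}$ with the following property. For every $C\in\M'(K)$, every $\tau\in\TT$ and every direction $c$ at $\tau$, exactly $d(\lev(\tau,c))$ endpoints of $C$ lie in direction $c$.
\end{proposition}

\begin{proof}
Moving $\tau$ slightly in direction $c$ changes neither the level nor the number of endpoints in that direction. By Lemma \ref{lem:line}, we may thus assume that $D_\tau$ is an atom and $c=0$. Let $\lambda$ be the level. After scaling $Z$, the model $C_\tau$ is an $A$-point of $H$ with special point in $H_\lambda$.

Let $\mathcal E$ be the pullback to $\M$ of the rank three bundle on $\G_0$ with fibers $H^0(\ol D,\omega^2)$. Identify $\OO^3$ with the binary quadratic forms. Let $\mathcal B\to H\times_U\M$ be the bundle of lines in $\mathcal{H}om(\mathcal E,\OO^3)$. Let $H'\subseteq H$ be the dense open preimage of $\M'$. The equation $Z^2=F$ identifies $\mathcal E$ with $\OO^3$ over $H'$, and so defines a morphism $H'\to\mathcal B$. Let $\widetilde H$ be its scheme-theoretic image.

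The projection $\pi:\widetilde H\to H$ is proper, because $\M$ is. The sheaf $\pi_*\OO$ is a coherent subalgebra of the function field of $H$. Since $H$ is normal, it equals $\OO_H$. The stack $\M$ has proper affine diagonal, so $\widetilde H$ has a coarse moduli space that is proper over $H$. Zariski's connectedness theorem, applied to this space, shows that $\pi$ has nonempty connected fibers. By Lemma \ref{lem:connected}, $\pi^{-1}(H_\lambda)$ is nonempty and connected.

Every point of $\pi^{-1}(H_\lambda)$ is the special point of an $A$-point of $\widetilde H$ whose generic point comes from $H'$. Such an $A$-point consists of a curve $C\in\M'(K)$, a model $C_\tau$ with special fiber in $H_\lambda$, the model of $C$ in $\M$, and the rescaled inclusion of lattices from Lemma \ref{lem:bican}. Conversely, every pair $(C,\tau)$ from the first paragraph gives such an $A$-point.

By Lemmas \ref{lem:twodirections} and \ref{lem:bican}, the homomorphism at the special point has image spanned by $X^eY^{2-e}$, where $e$ is the number of endpoints in direction $0$. For $e=0,1,2$, these are three disjoint closed conditions on $\mathcal B$. They cover the connected space $\pi^{-1}(H_\lambda)$, so only one of them occurs there. The corresponding $e$ is $d(\lambda)$.
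\end{proof}

\begin{proposition}\label{prop:isQ}
The set $Q=d^{-1}(0)$ is a stability condition, and $d$ is its associated function.
\end{proposition}

\begin{proof}
Smoothing an atom and applying Lemma \ref{lem:twodirections} gives $d(\lambda)+d(\ol\lambda)=2$. This proves (Q2) and shows that the neutral levels are those with $d=1$. Such a level separates the two endpoints of a central segment, so it has weight $3$.

Suppose $\lambda$ is adjacent to $\lambda'$, and smooth a curve that witnesses this. There are only two endpoints, so $d(\lambda)+d(\ol{\lambda'})\le2$. Equivalently, $d(\lambda)\le d(\lambda')$. Lemma \ref{lem:adjacent} now gives (Q1).

For (Q4), take a general $C\in\M'(K)$ and a coordinate vanishing at the image of $p_i$. For $r\ll0$, no endpoint lies in direction $0$ from $\tau_r$. By Lemma \ref{lem:line}(3), the level of that direction is $(0;\{\{i\}\},\disc)$.

Finally, let $(3;P,R_0)$ be neutral and let $R$ refine $R_0$. Then $d(3;P,R)\le1$. Suppose that the value is $0$. Realize the curve constructed for \eqref{eq:step} as $D_\tau$ for some $C\in\M'(K)$. One endpoint lies in direction $\infty$ and none lies in direction $0$. The endpoints are therefore distinct and bound a central segment. The second endpoint cannot lie in a direction without branch points, so it is $\tau$.

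By Proposition \ref{prop:models}, the special fiber of the model in $\M$ is then in case (c) of Lemma \ref{lem:aut}, a contradiction. So $(3;P,R)$ is neutral. Applying this to opposite levels as well gives (Q3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classification}]
First let $\M$ have no collisions, and let $Q$ be as in Proposition \ref{prop:isQ}. By Propositions \ref{prop:invariance} and \ref{prop:adapted}, the model in $\M$ of each $C\in\M'(K)$ has $Q$-stable special fiber. Every curve in $\M$ is such a special fiber, so $\M\subseteq\Mbar_{2,n}(Q)$. Both stacks are proper and irreducible, so they are equal.

If $\M=\Mbar_{2,n}(Q')$ for another stability condition $Q'$, then by Proposition \ref{prop:adapted} the function attached to $Q'$ has the property in Proposition \ref{prop:invariance}. Hence $Q'=Q$.

Now let $\M$ admit collisions. By Theorem \ref{thm:collisions}, $\M=\N_\K$ for a unique Gorenstein $\N$ with no collisions and a unique compatible $\K$. We have just shown that $\N=\Mbar_{2,n}(Q)$ for a unique $Q$. By Lemma \ref{lem:overlap}, compatibility means that $Q$ and $\K$ do not overlap. Thus $\M=\Mbar_{2,\K}(Q)$.
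\end{proof}

\end{document}
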